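\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Construction of Long Strong Chains of Subsets of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Asper\'o and Gallart that a strong $\omega_3$-chain of subsets of $\omega_1$ can be added to any model of $\mathrm{GCH}$ without collapsing cardinals. Only countable models appear as side conditions, and no symmetry is required of them. The proof needs only $\mathrm{CH}$ and works for every length $\omega_n$. Over $L$ it gives strong chains of any length.
\end{abstract}

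\maketitle

\section{Introduction}

Long chains in $\mathcal{P}(\omega_1)$ modulo countable sets are easy to force. Chains modulo finite sets are more delicate, because the obvious forcing with finite approximations collapses $\omega_1$. They are the subject of this paper.

\begin{definition}
Let $\lambda$ be an ordinal. A sequence $\langle X_\alpha:\alpha<\lambda\rangle$ of subsets of $\omega_1$ is a \emph{strong $\lambda$-chain} if, whenever $\alpha<\beta<\lambda$,
\begin{enumerate}[label=(\arabic*)]
\item $X_\beta\setminus X_\alpha$ is uncountable, and
\item $X_\alpha\setminus X_\beta$ is finite.
\end{enumerate}
\end{definition}

Hajnal and Szentmikl\'ossy asked whether a strong $\omega_2$-chain can exist. Koszmider \cite{K1} showed that Chang's Conjecture rules one out, and that under $\square_{\omega_1}$ one is added by a c.c.c.\ forcing. In \cite{K2} he forced the analogous $\omega_2$-chain of functions from $\omega_1$ to $\omega_1$, using side conditions taken from a morass. Veli\v{c}kovi\'c and Venturi \cite{VV} reproved that result with Neeman's side conditions of two types. Inamdar \cite{In}, extending work of Shelah, showed that there is no $\omega_3$-chain of subsets of $\omega_2$ which is strongly increasing modulo finite.

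For subsets of $\omega_1$, a 2008 preprint of Irrgang \cite{Ir} describes an approach to length $\omega_3$ along a gap-2 morass, but the problem of going beyond $\omega_2$ is still listed as open in \cite{In}. Asper\'o and Gallart recently proved the following.

\begin{theorem}[Asper\'o--Gallart, \cite{AG}]\label{thm-AG}
Under $\mathrm{GCH}$, some cardinal-preserving forcing adds a strong $\omega_3$-chain of subsets of $\omega_1$.
\end{theorem}

Their side conditions are symmetric systems of countable and $\aleph_1$-sized models, whose amalgamation theory is developed in a separate paper \cite{G}. They point out that their argument does not reach $\omega_4$. We prove the following theorem, whose case $n=3$ contains Theorem \ref{thm-AG}.

\begin{theorem}\label{mainthm}
Assume $\mathrm{CH}$ and let $2\leq n<\omega$. Then some cardinal-preserving forcing adds a strong $\omega_n$-chain of subsets of $\omega_1$.
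\end{theorem}

The bound on the length is used in one lemma only, and in $L$ that lemma holds for arbitrarily large cardinals. Thus $\mathrm{ZFC}$ puts no bound on the length of a strong chain of sets (Corollary \ref{cor-L}). This addresses the part of \cite[Question 1.11]{AG} that concerns sets. Chains of functions are not treated here.

Two changes account for the shorter proof. First, the one property we need of the side conditions is that, for countable models $M$ and $N$,
\begin{equation}\label{trace}
M\cap\omega_1<N\cap\omega_1\quad\Longrightarrow\quad M\cap N\cap\lambda\in N, \tag{$*$}
\end{equation}
where $\lambda$ is the length of the chain. We add a stationary family with this property directly, using countable approximations ordered by reverse inclusion. This replaces the whole theory of two-type symmetric systems. Second, a condition for adding the chain decides ``$\nu\in X_\alpha$'' for finitely many $\nu$ but for \emph{countably} many $\alpha$, including every $\alpha$ in one of its models of height at most $\nu$. Conditions can then be amalgamated by taking unions, and the orders defined in \cite{AG} from paths through overlapping models are not needed. Both steps have the $\aleph_2$-chain condition, so no separate argument is needed to preserve $\omega_2$.

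Several ingredients come from earlier work. Property \eqref{trace} for $\lambda=\omega_3$ is derived for two-type symmetric systems in \cite[Lemma 4.3]{AG}, where it serves, as it does here, to reflect a condition into a countable model. It is also the main clause of the side condition principle $\mathrm{SC}(\lambda)$ of Jakob and Krueger (\cite{JK1}; see \cite[Definition 2.9]{JK2}), which abstracts ideas of Mitchell and Krueger. We claim no novelty for the property or for forcing with finite subsets of such a family. The rule that a model $M$ forbids errors between its indices from $M\cap\omega_1$ onwards is taken from \cite{AG}, which follows \cite{K2} and \cite{VV}. Models as side conditions go back to Todor\v{c}evi\'c \cite{T1}, and the use of a $\sigma$-closed preparatory forcing in problems of this kind goes back to Baumgartner \cite{B} and Baumgartner--Shelah \cite{BS}. No result of these papers is assumed: the proof of Theorem \ref{mainthm} uses only textbook facts.

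Section \ref{section-prelim} recalls those facts and proves a covering lemma for countable models. Section \ref{section-trace} adds the family of side conditions, and Section \ref{section-forcing} adds the chain.

\section{Preliminaries}\label{section-prelim}

We follow the notation of \cite{J}, and $q\leq p$ means that $q$ is the stronger condition. A partial function $u$ from the ordinals to $2$ is \emph{monotone on} a set $x$ if it is defined on all of $x$ and $u(\alpha)\leq u(\beta)$ for all $\alpha<\beta$ in $x$. We use the $\Delta$-system lemma in the following form \cite[Theorem 9.19]{J}.

\begin{lemma}[$\mathrm{CH}$]\label{delta}
If $B_\xi$ is a countable set for each $\xi<\omega_2$, then there are $I\subseteq\omega_2$ of size $\aleph_2$ and a countable set $R$ such that $B_\xi\cap B_\eta=R$ for all distinct $\xi,\eta\in I$.
\end{lemma}

Let $\mathbb{P}$ be a forcing notion and let $\theta$ be a sufficiently large regular cardinal. For $N^*\preceq H(\theta)$, a condition $p$ is \emph{$(N^*,\mathbb{P})$-generic} if $D\cap N^*$ is predense below $p$ whenever $D\in N^*$ is dense in $\mathbb{P}$. Given a set $H\supseteq\omega_1$ and $\mathcal{E}\subseteq[H]^\omega$, we call $\mathbb{P}$ \emph{$\mathcal{E}$-proper} if, for every countable $N^*\preceq H(\theta)$ with $\mathbb{P}\in N^*$ and $N^*\cap H\in\mathcal{E}$, each condition in $N^*$ has an $(N^*,\mathbb{P})$-generic extension.

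\begin{lemma}\label{preservation}
If $\mathcal{E}$ is stationary in $[H]^\omega$ and $\mathbb{P}$ is $\mathcal{E}$-proper, then $\mathbb{P}$ preserves $\omega_1$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot f:\omega\to\check\omega_1$. By stationarity there is an $N^*$ as above with $p,\dot f\in N^*$. An $(N^*,\mathbb{P})$-generic extension of $p$ forces the range of $\dot f$ to be contained in the countable set $N^*\cap\omega_1$.
\end{proof}

\subsection{Elementary submodels}

Fix a cardinal $\lambda\geq\omega_2$. Let $H=H(\lambda^+)$, let $\lhd$ be a well-order of $H$, and let $\mathcal{S}$ be the set of countable elementary submodels of $(H;\in,\lhd)$. The symbols $H$ and $\mathcal{S}$ always denote these ground model sets, even when we work in a generic extension. The \emph{height} of $M\in\mathcal{S}$ is the countable ordinal $\delta_M=M\cap\omega_1$. Each $M\in\mathcal{S}$ has $\lambda$ as an element, since $\lambda$ is the largest cardinal of $H$. Every countable element of $M$ is a subset of $M$.

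The next lemma can be deduced from Todor\v{c}evi\'c's cofinal Kurepa families (see Corollary \ref{cor-L}), but it has a quick direct proof.

\begin{lemma}\label{cover}
Suppose that $\lambda<\aleph_\omega$. Let $M,N\in\mathcal{S}$, and let $x\in M$ and $y\in N$ be countable subsets of $\lambda$. Then $x\cap y\subseteq A$ for some countable $A\in M\cap N$.
\end{lemma}

\begin{proof}
Among the sets $A\in M\cap N$ with $x\cap y\subseteq A$, of which $\lambda$ is one, choose one of least cardinality $\kappa$. Suppose that $\kappa$ is uncountable. Then $x\cap y\neq\emptyset$, and $\kappa$ is regular because $\kappa<\aleph_\omega$. The $\lhd$-least bijection $e:A\to\kappa$ belongs to $M\cap N$. Let $\sigma=\sup e[x\cap y]$, so that $\sigma<\kappa$.

The ordinal $\sigma$ lies in the closure of $e[x\cap A]$ in the order topology of $\kappa$. This closure is a countable element of $M$, so $\sigma\in M$. The same argument with $y$ gives $\sigma\in N$. Hence $\{a\in A:e(a)\leq\sigma\}$ belongs to $M\cap N$. This set includes $x\cap y$ and has size less than $\kappa$, a contradiction.
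\end{proof}

\section{A stationary family of side conditions}\label{section-trace}

In this section we assume $\mathrm{CH}$ and $\lambda<\aleph_\omega$.

\begin{definition}
A set $s\subseteq\mathcal{S}$ is a \emph{trace system} if $M\cap N\cap\lambda\in N$ for all $M,N\in s$ with $\delta_M<\delta_N$. Let $\mathbb{Q}$ be the set of countable trace systems, ordered by reverse inclusion.
\end{definition}

A directed union of trace systems is a trace system. In particular, $\mathbb{Q}$ is $\sigma$-closed.

\begin{lemma}\label{stationary}
If $G$ is $\mathbb{Q}$-generic over $V$, then $\bigcup G$ is a trace system which is stationary in $[H]^\omega$ in $V[G]$.
\end{lemma}

\begin{proof}
Only stationarity needs proof. Suppose that $s_0$ forces $\dot F:[H]^{<\omega}\to H$. Using $\sigma$-closure, choose conditions $s_0\subseteq s_1\subseteq\cdots$ and models $N_0\subseteq N_1\subseteq\cdots$ in $\mathcal{S}$ such that $s_k\subseteq N_k$, the condition $s_{k+1}$ decides all values of $\dot F$ on $[N_k]^{<\omega}$, and those values belong to $N_{k+1}$. Let $s=\bigcup_k s_k$ and $N=\bigcup_k N_k\in\mathcal{S}$.

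Every $M\in s$ is an element of $N$, so $\delta_M<\delta_N$ and $M\cap N\cap\lambda=M\cap\lambda\in N$. Hence $s\cup\{N\}$ is a condition extending $s_0$. It forces that $N$ belongs to $\bigcup\dot G$ and is closed under $\dot F$.
\end{proof}

\begin{lemma}\label{ccQ}
$\mathbb{Q}$ has the $\aleph_2$-chain condition.
\end{lemma}

\begin{proof}
Let $s_\xi=\{M^\xi_k:k<\omega\}$, for $\xi<\omega_2$, be nonempty conditions, listed with repetitions allowed. By Lemma \ref{delta} we may assume that the countable sets $\bigcup s_\xi$ form a $\Delta$-system with root $R$. By $\mathrm{CH}$, the sequence
\[
\big\langle (M^\xi_k\cap\omega_1,\ M^\xi_k\cap R):k<\omega\big\rangle
\]
has at most $\aleph_1$ possible values. Fix $\xi\neq\eta$ giving the same value. We show that $s_\xi\cup s_\eta$ is a trace system.

By symmetry, it suffices to consider $M=M^\xi_k$ and $N'=M^\eta_l$ with $\delta_M<\delta_{N'}$, and to show that $z=M\cap N'\cap\lambda$ belongs to $N'$. Let $M'=M^\eta_k$ and $N=M^\xi_l$. Then $\delta_M=\delta_{M'}<\delta_N=\delta_{N'}$. As $s_\xi$ and $s_\eta$ are trace systems,
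\[
x:=M\cap N\cap\lambda\in N\qquad\text{and}\qquad y:=M'\cap N'\cap\lambda\in N'.
\]
We have $z\subseteq R$, $M\cap R=M'\cap R$ and $N\cap R=N'\cap R$, so $z=x\cap R=y\cap R$. In particular $z\subseteq x\cap y$, and Lemma \ref{cover} gives a countable $A\in N\cap N'$ with $z\subseteq A$. Since $A$ is countable, $A\subseteq N\cap N'\subseteq R$. Therefore
\[
z\subseteq y\cap A\subseteq y\cap R=z,
\]
and $z=y\cap A\in N'$.
\end{proof}

Thus $\mathbb{Q}$ preserves all cardinals. It adds no reals, so it also preserves $\mathrm{CH}$.

\section{The forcing construction}\label{section-forcing}

We now work in a $\mathbb{Q}$-generic extension $V_1$. There $\mathrm{CH}$ holds, and we can fix a trace system $\mathcal{E}$ which is stationary in $[H]^\omega$.

A condition in $\mathbb{P}$ is a tuple $p=(\mathcal{A}_p,a_p,d_p,u_p)$ with the following properties.
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em]
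\item $\mathcal{A}_p\subseteq\mathcal{E}$, $a_p\subseteq\lambda$ and $d_p\subseteq\omega_1$ are finite. For every $\nu<\omega_1$ we write
\[
Y_p^\nu=a_p\cup\bigcup\{M\cap\lambda:M\in\mathcal{A}_p,\ \delta_M\leq\nu\}.
\]
\item $u_p=\langle u_p^\nu:\nu\in d_p\rangle$, where $u_p^\nu$ is a function from $Y_p^\nu$ to $2$.
\item If $\nu\in d_p$, $M\in\mathcal{A}_p$ and $\delta_M\leq\nu$, then $u_p^\nu$ is monotone on $M\cap\lambda$.
\end{enumerate}
We let $q\leq p$ if
\begin{enumerate}[label=(O\arabic*),leftmargin=3.5em]
\item $\mathcal{A}_q\supseteq\mathcal{A}_p$, $a_q\supseteq a_p$ and $d_q\supseteq d_p$;
\item $u_q^\nu\supseteq u_p^\nu$ for every $\nu\in d_p$;
\item $u_q^\nu$ is monotone on $a_p$ for every $\nu\in d_q\setminus d_p$.
\end{enumerate}
This relation is transitive. Indeed, let $r\leq q\leq p$ and $\nu\in d_r\setminus d_p$. If $\nu\in d_q$, then $u_r^\nu$ extends $u_q^\nu$, which is monotone on $a_p$. Otherwise $u_r^\nu$ is monotone on $a_q\supseteq a_p$.

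The equation $u_p^\nu(\alpha)=1$ should be read as ``$\nu\in X_\alpha$''. Clause (O3) ensures that $X_\alpha\setminus X_\beta\subseteq d_p$ for $\alpha<\beta$ in $a_p$, and (C3) serves to preserve $\omega_1$. Although $u_p^\nu$ may be infinite, it is described by the models of $p$ and finitely many ordinals, because a monotone function into $2$ is determined by its domain and the first point, if any, at which it takes the value $1$.

\subsection{Density and amalgamation}

\begin{lemma}\label{density}
Let $p\in\mathbb{P}$, $\alpha<\beta<\lambda$ and $\eta<\omega_1$. There are $q\leq p$ and $\nu\in d_q$ such that $\nu>\eta$, $\alpha,\beta\in a_q$, $u_q^\nu(\alpha)=0$ and $u_q^\nu(\beta)=1$.
\end{lemma}

\begin{proof}
Pick $\nu\in\omega_1\setminus d_p$ above $\eta$. Let $\mathcal{A}_q=\mathcal{A}_p$, $a_q=a_p\cup\{\alpha,\beta\}$ and $d_q=d_p\cup\{\nu\}$. For $\mu\in d_p$, extend $u_p^\mu$ by giving the value $0$ to the points of $\{\alpha,\beta\}\setminus Y_p^\mu$. These points lie in no $M\in\mathcal{A}_p$ with $\delta_M\leq\mu$, so (C3) is unaffected. For $\gamma\in Y_q^\nu$, let $u_q^\nu(\gamma)=1$ if and only if $\gamma\geq\beta$. This function is monotone on its whole domain, so (C3) and (O3) hold at $\nu$.
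\end{proof}

The following criterion will give both properness and the chain condition.

\begin{lemma}\label{amalgamation}
Two conditions $p$ and $q$ are compatible provided that
\begin{enumerate}[label=(\alph*)]
\item $u_p^\nu$ and $u_q^\nu$ agree on $Y_p^\nu\cap Y_q^\nu$ for every $\nu\in d_p\cap d_q$,
\item $u_p^\nu$ is monotone on $Y_p^\nu\cap Y_q^\nu$ for every $\nu\in d_p\setminus d_q$, and
\item $u_q^\nu$ is monotone on $Y_p^\nu\cap Y_q^\nu$ for every $\nu\in d_q\setminus d_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{A}_r=\mathcal{A}_p\cup\mathcal{A}_q$, $a_r=a_p\cup a_q$ and $d_r=d_p\cup d_q$, so that $Y_r^\nu=Y_p^\nu\cup Y_q^\nu$ for all $\nu$. For $\nu\in d_p\cap d_q$, let $u_r^\nu=u_p^\nu\cup u_q^\nu$. This is a function by (a), and it inherits (C3) from $p$ and $q$.

For $\nu\in d_p\setminus d_q$, define $w:Y_q^\nu\to2$ by
\[
w(\gamma)=1\quad\Longleftrightarrow\quad u_p^\nu(\zeta)=1\text{ for some }\zeta\in Y_p^\nu\cap Y_q^\nu\text{ with }\zeta\leq\gamma.
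\]
Then $w$ is monotone on $Y_q^\nu$, and by (b) it agrees with $u_p^\nu$ on $Y_p^\nu\cap Y_q^\nu$. Let $u_r^\nu=u_p^\nu\cup w$. As it extends $u_p^\nu$, it satisfies (C3) for the models in $\mathcal{A}_p$. As it is monotone on $Y_q^\nu$, it satisfies (C3) for the models in $\mathcal{A}_q$ and is monotone on $a_q$, as (O3) requires.

The case $\nu\in d_q\setminus d_p$ is symmetric. The resulting condition $r$ extends $p$ and $q$.
\end{proof}

\subsection{Properness}

\begin{lemma}\label{proper}
$\mathbb{P}$ is $\mathcal{E}$-proper.
\end{lemma}

\begin{proof}
Let $N^*\preceq H(\theta)$ be countable, with $\mathbb{P}\in N^*$ and $N:=N^*\cap H\in\mathcal{E}$. Note that $N^*\cap\lambda=N\cap\lambda$. Let $p_0\in\mathbb{P}\cap N^*$. Since $d_{p_0}\subseteq\delta_N$, adding $N$ to $\mathcal{A}_{p_0}$ and changing nothing else gives a condition $p_1\leq p_0$. We show that $p_1$ is $(N^*,\mathbb{P})$-generic. Let $D\in N^*$ be dense and let $p\leq p_1$. We must find $q\in D\cap N^*$ compatible with $p$, and by extending $p$ we may assume that $p\in D$.

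Let $d=d_p\cap\delta_N$, let $v^\nu=u_p^\nu\upharpoonright(Y_p^\nu\cap N)$ for $\nu\in d$, and let
\[
Z=(a_p\cap N)\cup\bigcup\{M\cap N\cap\lambda:M\in\mathcal{A}_p,\ \delta_M<\delta_N\}.
\]
These objects all belong to $N^*$. For $d$ this is clear, and for $Z$ it holds because $\mathcal{E}$ is a trace system. The function $v^\nu$ is the union of the finite function $u_p^\nu\upharpoonright(a_p\cap N)$ and the finitely many functions $u_p^\nu\upharpoonright(M\cap N\cap\lambda)$ with $M\in\mathcal{A}_p$ and $\delta_M\leq\nu$. Each of the latter is monotone, and its domain is both an element and a subset of $N$. It is therefore in $N^*$, being definable from its domain and the first point, if any, at which it equals $1$. So $v^\nu\in N^*$.

Consider the following properties of a condition $q$:
\begin{enumerate}[label=(\roman*)]
\item $q\in D$ and $d\subseteq d_q$;
\item $v^\nu\subseteq u_q^\nu$ for every $\nu\in d$;
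\item $u_q^\nu$ is monotone on $Z$ for every $\nu\in d_q\setminus d$.
\end{enumerate}
The condition $p$ has all three. For (iii), apply (C3) to $N\in\mathcal{A}_p$, noting that $Z\subseteq N\cap\lambda$ and that $\nu\geq\delta_N$ for $\nu\in d_p\setminus d$. By elementarity, some $q\in N^*$ has all three as well.

Since $q\in N^*$, we have $d_q\subseteq\delta_N$, and so $d_p\cap d_q=d$. Moreover, $a_q$ and the members of $\mathcal{A}_q$ are countable elements of $N^*$, so $Y_q^\nu\subseteq N\cap\lambda$ for every $\nu<\omega_1$. We check the hypotheses of Lemma \ref{amalgamation}.
\begin{enumerate}[label=(\alph*)]
\item If $\nu\in d$, then $Y_p^\nu\cap Y_q^\nu\subseteq Y_p^\nu\cap N$. On the latter set both $u_p^\nu$ and $u_q^\nu$ equal $v^\nu$.
\item If $\nu\in d_p\setminus d$, then $\nu\geq\delta_N$. By (C3), $u_p^\nu$ is monotone on $N\cap\lambda$, which includes $Y_q^\nu$.
\item If $\nu\in d_q\setminus d$, then $\nu<\delta_N$, so $Y_p^\nu\cap Y_q^\nu\subseteq Y_p^\nu\cap N\subseteq Z$. By (iii), $u_q^\nu$ is monotone on $Z$.
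\end{enumerate}
Hence $p$ and $q$ are compatible.
\end{proof}

\subsection{The chain condition}

\begin{lemma}\label{ccP}
$\mathbb{P}$ has the $\aleph_2$-chain condition.
\end{lemma}

\begin{proof}
Let $p_\xi\in\mathbb{P}$ for $\xi<\omega_2$. We may assume that all the sets $d_{p_\xi}$ equal the same $d$ and, by Lemma \ref{delta}, that the countable sets $\bigcup_{\nu\in d}Y_{p_\xi}^\nu$ form a $\Delta$-system with root $R$. By $\mathrm{CH}$ there are at most $\aleph_1$ partial functions from $R$ to $2$. So there are $\xi\neq\eta$ such that $u_{p_\xi}^\nu\upharpoonright R=u_{p_\eta}^\nu\upharpoonright R$ for all $\nu\in d$. Then $p_\xi$ and $p_\eta$ satisfy (a) of Lemma \ref{amalgamation}, while (b) and (c) are vacuous.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\lambda=\omega_n$ and force with $\mathbb{Q}*\dot{\mathbb{P}}$. The first step preserves cardinals by Section \ref{section-trace}, and the second does so by Lemmas \ref{preservation}, \ref{proper} and \ref{ccP}. Let $G$ be $\mathbb{P}$-generic over $V_1$. For $\alpha<\lambda$, set
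\[
X_\alpha=\{\nu<\omega_1:\text{some }p\in G\text{ has }\alpha\in a_p,\ \nu\in d_p\text{ and }u_p^\nu(\alpha)=1\}.
\]
Since $G$ is a filter, every $p\in G$ with $\alpha\in a_p$ and $\nu\in d_p$ has $u_p^\nu(\alpha)=1$ if and only if $\nu\in X_\alpha$.

Let $\alpha<\beta<\lambda$. By Lemma \ref{density}, $X_\beta\setminus X_\alpha$ is unbounded in $\omega_1$, and some $p\in G$ has $\alpha,\beta\in a_p$. Given $\nu\in X_\alpha\setminus d_p$, take $q\leq p$ in $G$ with $\nu\in d_q$. By (O3), $1=u_q^\nu(\alpha)\leq u_q^\nu(\beta)$, so $\nu\in X_\beta$. Thus $X_\alpha\setminus X_\beta$ is contained in the finite set $d_p$, and $\langle X_\alpha:\alpha<\lambda\rangle$ is a strong $\lambda$-chain.
\end{proof}

We end with the extension to arbitrary lengths, which uses one result from the literature. A family $\mathcal{K}\subseteq[\lambda]^\omega$ is a \emph{cofinal Kurepa family} if, for every countable $x\subseteq\lambda$, some member of $\mathcal{K}$ includes $x$ and the set $\{x\cap K:K\in\mathcal{K}\}$ is countable. By work of Todor\v{c}evi\'c (\cite[Section 7.6]{T2}; see also \cite[Theorem 2.2]{Br}), the square principles that hold in $L$ give such a family for every uncountable $\lambda$.

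\begin{corollary}\label{cor-L}
Assume $V=L$. For every cardinal $\lambda$, some cardinal-preserving forcing adds a strong $\lambda$-chain of subsets of $\omega_1$.
\end{corollary}

\begin{proof}
By increasing $\lambda$, we may assume that $\lambda^{\aleph_0}=\lambda\geq\omega_2$. The hypothesis $\lambda<\aleph_\omega$ was used only to prove Lemma \ref{cover}, so it suffices to obtain the conclusion of that lemma. Every subset of $[\lambda]^\omega$ is in $H$, so the $\lhd$-least cofinal Kurepa family $\mathcal{K}$ belongs to every model in $\mathcal{S}$. Given $x\in M$ and $y\in N$ as in the lemma, choose $K_0\in\mathcal{K}\cap M$ and $K_1\in\mathcal{K}\cap N$ with $x\subseteq K_0$ and $y\subseteq K_1$. Then $A=K_0\cap K_1$ includes $x\cap y$. It is a member of $\{K_0\cap K:K\in\mathcal{K}\}$, which is a countable element of $M$, so $A\in M$. Symmetrically, $A\in N$.
\end{proof}

\end{document}
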